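\documentclass{article}
\usepackage{cite}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{fullpage}
\usepackage{thm-restate}

\newcommand{\eps}{\varepsilon}
\newcommand{\ceil}[1]{\left\lceil{#1}\right\rceil}
\newcommand{\Reach}{\mathsf{Reach}}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\title{Simpler and Faster Regular Expression Matching via Rare Characters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In regular expression matching, we are given a regular expression $R$ of length $m$ and a string $Q$ of length $n$, and must determine whether $Q$ belongs to the language of $R$. Bille and G{\o}rtz [arXiv 2026] recently showed that, for any $t\geq m$, this can be done in $O(nm\lg\lg(t/m)/\lg^2(t/m)+t+n)$ time and $O(t)$ words of space.

We give a short proof of their theorem. The proof also removes the $\lg\lg(t/m)$ factor: over general alphabets, our algorithm uses
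\[
 O\left(\frac{nm}{\lg^2(t/m)}+t+n\right)
\]
time and the same space. The main idea is to cut $Q$ at characters that are rare in $R$, rather than at regular intervals.
\end{abstract}

\section{Introduction}
Regular expressions, introduced by Kleene~\cite{Kleene1956}, describe sets of strings by applying concatenation ($\odot$), union ($\mid$), and star ($^\ast$) to single characters. The regular expression matching problem asks whether a string $Q$ of length $n$ is in the set described by an expression $R$ of length $m$. It is one of the basic problems of text processing.

Thompson~\cite{Thompson1968} solved the problem in $O(nm)$ time by turning $R$ into a nondeterministic automaton and keeping track of its reachable states while reading $Q$. Myers~\cite{Myers1992} saved a logarithmic factor by tabulating small pieces of the automaton; see~\cite{Bille2006,BFC2008} for refinements. Bille and Thorup~\cite{BT2009} tabulated pieces of the automaton and of the text together, and obtained $O(nm\lg\lg n/\lg^{3/2}n+n+m)$ time. Recently, Bille and G{\o}rtz~\cite{BG2026} made the tables depend on $R$. For any space bound $t\geq m$, their main theorem gives the running time
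\begin{equation}\label{eq:previous}
 O\left(\frac{nm\,\lg\lg(t/m)}{\lg^2(t/m)}+t+n\right).
\end{equation}
They also show that the $\lg\lg(t/m)$ factor can be dropped if the alphabet has constant size. On the negative side, there are conditional lower bounds against saving a polynomial factor~\cite{BI2016}, or even a factor $\lg^{7+\eps}n$~\cite{AB2018}, over Thompson's algorithm.

\subsection{Setup and Results}
We use the conventions of~\cite{BG2026}. Thus $m,n\geq1$, $\lg x$ means $\log_2(2+x)$, and the model is a unit-cost word RAM with words of $w\geq\lg(n+m)$ bits and the usual arithmetic, boolean, and shift instructions. A character is any value that fits in a word. The input is not counted in the space, and $O(t)$ words of memory are assumed to be addressable. We prove the following.

\begin{restatable}{theorem}{maintheorem}\label{thm:main}
Given a regular expression $R$ of length $m$, a string $Q$ of length $n$, both over a word-RAM alphabet, and an integer $t\geq m$, we can deterministically decide whether $Q$ matches $R$ in
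\[
 O\left(\frac{nm}{\lg^2(t/m)}+t+n\right)
\]
time using $O(t)$ words of space.
\end{restatable}

Theorem~\ref{thm:main} implies~\eqref{eq:previous} for all values of the parameters, and extends the constant-alphabet bound of~\cite{BG2026} to every alphabet. For example, if $m\leq n^{1-\eps}$ for a fixed $\eps>0$, then $t=n$ gives $O(nm/\lg^2n+n)$ time and $O(n)$ space. The only results we use without proof are Thompson's algorithm and a static dictionary, which serves to rename the characters.

\subsection{Techniques}
Let $k=\Theta(\lg(t/m))$, so that we can afford $m2^{O(k)}$ preprocessing. Over a constant alphabet, Bille and G{\o}rtz~\cite{BG2026} preprocess the automaton for every string of length $k$, and then read $k$ characters of $Q$ in $O(1+m/k)$ time. To do so, they decompose the automaton into micro automata, tabulate four functions on each, and combine the functions in three phases. Over a large alphabet there are too many strings of length $k$. They therefore shorten the strings by a factor $\lg k$ and add a second level of decomposition, into groups with separate alphabets. This level has its own tables and its own simulation, which computes transitive closures between the groups while $Q$ is read.

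We avoid the second level by choosing where to cut the text. Suppose that a character $\alpha$ occurs $m_\alpha$ times in $R$. Right after $\alpha$ is read, $m_\alpha$ bits describe the state of the simulation, and we show that stopping there costs only about $m_\alpha/k$ time. So we stop as soon as we can afford it: at distance $d$ from the previous stop, we stop if the current character occurs at most $dm/k$ times in $R$. This costs $O(1+m/k^2)$ per character of $Q$. On the other hand, at most $k/d$ characters are frequent enough to be passed over at distance $d$. Hence, whatever the alphabet, at most
\[
 \sum_{\ell\geq0}\frac{k}{1}\cdot\frac{k}{2}\cdots\frac{k}{\ell}=e^k
\]
different strings can appear between two stops, and we can preprocess all of them.

Getting from one stop to the next is a reachability query in a graph shaped like the parse tree of $R$. We answer it by repeating a single operation, the contraction of a subtree that holds $\Theta(k)$ bits of the query and its answer. This operation takes the place of the decomposition, the four functions, and the three phases.

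Several ingredients come from earlier work. Shortcut edges that summarize a subexpression on a short string are due to Bille and Thorup~\cite{BT2009}. The idea of building the shortcuts into tables specific to $R$ is due to Bille and G{\o}rtz~\cite{BG2026}. We also use their layered graph, and our contractions are a condensed form of their bottom-up and top-down passes. Word-packed reachability in tree-like graphs was studied, for single sources, by Chatterjee et al.~\cite{CIP2016}. Describing the simulation by occurrences of the last character read is the position automaton of~\cite{MY1960,Glushkov1961}, whose small state sets are exploited in a different way in~\cite{BG2024}. Our cutting rule is a variable-length parsing in the spirit of Tunstall codes~\cite{Tunstall1967}. Grabowski~\cite{Grabowski2013} used sparsity of matches to avoid a similar $\lg\lg n$ factor on some instances of longest common subsequence. To our knowledge, the cutting rule and its analysis are new.

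\subsection{Outline}
Section~\ref{sec:regex} fixes notation. Section~\ref{sec:reach} gives the reachability data structure. Section~\ref{sec:transitions} defines the stops, called checkpoints, and shows how to move between them. Section~\ref{sec:full} proves Theorem~\ref{thm:main}.

\subsection{AI Declaration}
The proofs and the text of this paper were produced by an AI model (Claude).

\section{Regular Expressions and Finite Automata}\label{sec:regex}

\paragraph{Strings and Regular Expressions}
We write $q[i..j]$ for $q[i]\cdots q[j]$, which is the empty string $\epsilon$ when $j=i-1$. We identify $R$ with its parse tree, which has $m$ nodes. Each leaf carries a character or $\epsilon$, each node with one child is a star, and each node with two children is a concatenation or a union. A leaf that carries a character is a \emph{position}. Let $m_\alpha$ be the number of positions labeled $\alpha$, so that $\sum_\alpha m_\alpha\leq m$.

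\paragraph{Thompson's Automata}
The automaton of $R$ has two states $\theta_v$ and $\phi_v$ for every node $v$. A leaf $v$ has a transition $\theta_v\to\phi_v$ with the label of $v$. An internal node $v$ has the following $\epsilon$-transitions.
\begin{itemize}
 \item For a concatenation of $u$ and $u'$: $\theta_v\to\theta_u$, $\phi_u\to\theta_{u'}$, and $\phi_{u'}\to\phi_v$.
 \item For a union: $\theta_v\to\theta_u$ and $\phi_u\to\phi_v$, for both children $u$.
 \item For a star with child $u$: $\theta_v\to\theta_u$, $\phi_u\to\phi_v$, $\theta_v\to\phi_v$, and $\phi_u\to\theta_u$.
\end{itemize}
Let $\theta$ and $\phi$ be the states of the root. For a set of states $S$ and a string $q$, let $\delta(S,q)$ be the set of states reachable from $S$ by a path whose labels spell $q$. Then $Q$ matches $R$ if and only if $\phi\in\delta(\{\theta\},Q)$, and Thompson's algorithm computes $\delta(S,q)$ in $O(m(|q|+1))$ time and $O(m)$ space~\cite{Thompson1968}.

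It is convenient to give every concatenation node $v$ a third state $\mu_v$, and to subdivide its transition $\phi_u\to\theta_{u'}$ into $\phi_u\to\mu_v\to\theta_{u'}$. This does not affect the statements above. Now each node has at most three states, and each transition joins states of one node, or of a node and its parent.

\paragraph{Active Positions}
For $1\leq i\leq n$, let $A_i$ be the set of positions $p$ labeled $Q[i]$ such that $\theta_p\in\delta(\{\theta\},Q[1..i-1])$. Splitting a path after the transition that reads $Q[i]$ shows that
\begin{equation}\label{eq:split}
 \delta(\{\theta\},Q[1..j])=\delta(\{\phi_p\mid p\in A_i\},Q[i+1..j])
 \qquad\text{for } i\leq j\leq n.
\end{equation}
Thus $A_i$ is all we need to remember about $Q[1..i]$.

\section{Preprocessing for Reachability}\label{sec:reach}
Let $G$ be a directed graph without parallel edges, and let $\Reach_G(S)$ be the set of vertices reachable from $S$, including $S$ itself. A \emph{tree partition of width $b$} of $G$ consists of a rooted tree with at most two children per node, and a partition of the vertices of $G$ into \emph{bags}, one per node. Each bag has at most $b$ vertices, and each edge lies within a bag or joins the bags of a node and its parent.

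An \emph{instance} $(G,X,Y)$ is such a graph together with a set $X$ of \emph{sources} and a set $Y$ of \emph{targets}, which may overlap. A \emph{query} is a set $S\subseteq X$, and its \emph{answer} is $\Reach_G(S)\cap Y$. We want a query time that depends on $|X|+|Y|$ but not on the size of $G$.

\subsection{Contracting a Subtree}
Let $v$ be a node with bag $B$, let $U$ be the union of the bags in the subtree of $v$, and let $H$ be the subgraph induced by $U$. To \emph{contract} $v$, delete the proper descendants of $v$ along with their bags, and add every missing edge $x\to y$ such that $x,y\in B$ and $y$ is reachable from $x$ in $H$. Call the resulting graph $G'$, and set
\[
 X'=(X\setminus U)\cup B,\qquad Y'=(Y\setminus U)\cup B.
\]
Then $(G',X',Y')$ is again an instance of width $b$.

\begin{lemma}\label{lem:contract}
Let $S\subseteq X$, and let $Z'$ be the answer in $(G',X',Y')$ to the query
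\begin{equation}\label{eq:up}
 S'=(S\setminus U)\cup\bigl(\Reach_H(S\cap U)\cap B\bigr).
\end{equation}
Then the answer to $S$ in $(G,X,Y)$ is
\begin{equation}\label{eq:down}
 Z=(Z'\setminus B)\cup\bigl(\Reach_H((S\cap U)\cup(Z'\cap B))\cap Y\bigr).
\end{equation}
\end{lemma}
\begin{proof}
We first show that $Z'=\Reach_G(S)\cap Y'$. One inclusion holds because $S'\subseteq\Reach_G(S)$ and every edge of $G'$ stands for a path in $G$. For the other, take a path in $G$ from $S$ to a vertex of $Y'$. The path can enter and leave $U$ only through $B$. So each of its maximal subpaths within $U$ ends in $B$, and also starts in $B$ unless it is a prefix of the path. Such a prefix ends in $S'$, and we drop it. We replace each of the other subpaths by an edge of $G'$. What remains is a path in $G'$ from $S'$ to the same vertex.

It follows that $Z'\setminus B$ is the part of the answer outside $U$, and that $Z'\cap B=\Reach_G(S)\cap B$. A path from $S$ to a vertex of $U$ either lies in $H$ or enters $U$ for the last time at a vertex of $Z'\cap B$. Hence the second term of~\eqref{eq:down} is the part of the answer inside $U$.
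\end{proof}

\subsection{Encoding and Tabulation}
Order the vertices bag by bag, with the nodes in postorder and a fixed order within each bag. We encode a subset of $X$ or of $Y$ as a string of $|X|$ or $|Y|$ bits in this order, packed into words.

\begin{lemma}\label{lem:reach}
Let $(G,X,Y)$ be an instance of width $b=O(w)$ whose tree has $m$ nodes. After preprocessing in $m2^{O(b)}$ time and space, we can answer any query in $O(1+(|X|+|Y|)/b)$ time.
\end{lemma}
\begin{proof}
\emph{Preprocessing.} The \emph{weight} of a node is the number of sources plus the number of targets in the bags of its subtree, in the current instance. Visit the nodes in postorder, and contract a node if its weight exceeds $3b$. A contraction lowers the weight of the node to at most $2b$. It thus removes more than $b$ from the total weight, so there are at most $(|X|+|Y|)/b$ contractions. Moreover, every node has weight at most $3b$ after its visit, and hence at most $3b+3b+2b=8b$ when its visit begins.

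For each contraction we build a table indexed by a set of current sources in $U$ and a subset of $B$. An entry holds two bit strings: the vertices of $B$, and the current targets in $U$, that are reachable in $H$ from the union of the two sets. There are at most $2^{9b}$ entries, and we fill each by a search in $H$. If the subtree currently has $s$ nodes, then $H$ has $O(sb^2)$ edges, so the table and the contraction cost $s2^{O(b)}$. The contraction deletes $s-1$ nodes, so the values of $s$ sum to at most $2m$. The final instance has total weight at most $3b$, and we tabulate all of its answers. The total cost is $m2^{O(b)}$.

\emph{Queries.} Apply~\eqref{eq:up} for each contraction in order, saving the set $S\cap U$ each time. Look up the answer in the final instance. Then apply~\eqref{eq:down} for each contraction in reverse order. By Lemma~\ref{lem:contract} the result is correct.

The set $U$ is an interval of the vertex order that ends with $B$. So each step replaces $O(b)$ consecutive bits of the current string by $O(b)$ bits from a table, at an offset known from the preprocessing. To avoid shifting the rest of the string, we keep the bits up to and including the bag of the contracted node on a packed stack. A replacement is then one pop and one push, and takes $O(1)$ time. The contracted nodes come in postorder. Hence, between replacements, the forward pass only pushes further bits of the original query onto the stack, and the backward pass only pops finished bits of the answer, which we write out from right to left. These transfers move $O(|X|+|Y|)$ bits in $O(1+(|X|+|Y|)/b)$ contiguous runs. Moving $b$ bits at a time gives the stated bound.
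\end{proof}

\section{Computing State-Set Transitions}\label{sec:transitions}
In this section the alphabet is $\{0,\ldots,m\}$, and $k$ is an integer with $1\leq k\leq w$. We select some indices $i$ of $Q$ and compute $A_i$ only for those.

\subsection{Checkpoints}
The first \emph{checkpoint} is $1$. If $i$ is a checkpoint, the next one is the smallest $j$ with $i<j\leq n$ and
\begin{equation}\label{eq:rule}
 m_{Q[j]}\leq(j-i)\,m/k,
\end{equation}
if there is such a $j$. Call a string $q$ \emph{heavy} if $m_{q[d]}>dm/k$ for all $1\leq d\leq|q|$. By the minimality of $j$, the string strictly between two consecutive checkpoints is heavy. So is the suffix of $Q$ after the last checkpoint.

\begin{lemma}\label{lem:checkpoints}
The sum of $m_{Q[i]}$ over all checkpoints $i$ is at most $m+nm/k$. There are at most $e^k$ heavy strings, and each has length less than $k$.
\end{lemma}
\begin{proof}
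The first checkpoint contributes at most $m$, and the bounds~\eqref{eq:rule} for the others telescope to at most $nm/k$. Since $\sum_\alpha m_\alpha\leq m$, fewer than $k/d$ characters $\alpha$ have $m_\alpha>dm/k$. Hence no heavy string has a $k$th character, and there are at most $k^\ell/\ell!$ heavy strings of length $\ell$. Summing over $\ell$ gives $e^k$.
\end{proof}

\subsection{Moving Between Checkpoints}
We cannot afford separate tables for every pair of characters at two consecutive checkpoints, so we let very rare characters share tables. Let $g=m/k^2$, and partition the alphabet into \emph{classes} as follows. Every character with $m_\alpha\geq g$ forms a class by itself. Add the other characters one by one to a current class, and start a new class whenever the current one labels at least $g$ positions. Let $P_C$ be the set of positions with a label in class $C$. All classes but one have $|P_C|\geq g$, so there are at most $k^2+1$ classes. A class with more than one character has $|P_C|<2g$. In particular,
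\begin{equation}\label{eq:class}
 |P_C|\leq m_\alpha+2g\qquad\text{for every }\alpha\in C.
\end{equation}
We encode $A_i$ as a packed bit string indexed by $P_C$ in left-to-right order, where $C$ is the class of $Q[i]$.

\begin{lemma}\label{lem:step}
After preprocessing $R$ in $m2^{O(k)}$ time and space, we can do the following. Given a checkpoint $i$ and the set $A_i$, we either find in $O(k)$ time that $i$ is the last checkpoint, or find the next checkpoint $j$ and the set $A_j$ in time
\[
 O\left((j-i)+\frac{m}{k^2}+\frac{m_{Q[i]}+m_{Q[j]}}{k}\right).
\]
\end{lemma}
\begin{proof}
\emph{Preprocessing.} Compute the numbers $m_\alpha$, the classes, and the lists $P_C$ in $O(m)$ time. Prefixes of heavy strings are heavy, so the heavy strings are the nodes of a trie. They use only the fewer than $k$ characters with $m_\alpha>m/k$. We number these characters and give each trie node an array of its children, so that a step in the trie takes $O(1)$ time.

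For a heavy string $q$, the \emph{layered graph} $G_q$ has a vertex $(s,d)$ for each state $s$ and each $0\leq d\leq|q|$. An $\epsilon$-transition $s\to s'$ gives the edges $(s,d)\to(s',d)$ for all $d$, and a transition $s\to s'$ labeled $q[d]$ gives the edge $(s,d-1)\to(s',d)$. Thus $(s',|q|)$ is reachable from $(s,0)$ exactly when $s'\in\delta(\{s\},q)$. Putting all copies of the states of a node of $R$ into one bag gives a tree partition of $G_q$ of width $3k$. For every heavy $q$ and every pair of classes $C,D$, apply Lemma~\ref{lem:reach} with $b=3k$ to $G_q$ and
\[
 X=\{(\phi_p,0)\mid p\in P_C\},\qquad Y=\{(\theta_p,|q|)\mid p\in P_D\}.
\]
Store the resulting structures at the trie node of $q$, in an array indexed by $(C,D)$. By Lemma~\ref{lem:checkpoints}, the total cost is $e^k(k^2+1)^2\cdot m2^{O(k)}=m2^{O(k)}$.

\emph{Moving to the next checkpoint.} Follow $Q[i+1],Q[i+2],\ldots$ from the root of the trie. If $Q$ ends before we fall off the trie, then $i$ is the last checkpoint. Otherwise, the first character that we cannot follow is $Q[j]$, and we are at the node of $q=Q[i+1..j-1]$.

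Let $C$ and $D$ be the classes of $Q[i]$ and $Q[j]$, and query the structure for $(q,C,D)$ with $A_i$. No conversion is needed, since postorder lists the positions from left to right. By~\eqref{eq:split}, the answer encodes the positions $p\in P_D$ with $\theta_p\in\delta(\{\theta\},Q[1..j-1])$. If $D$ is a single character, this set is $A_j$. Otherwise, we obtain $A_j$ by scanning the fewer than $2g$ positions of $P_D$ and removing those not labeled $Q[j]$. The time is $O((j-i)+(|P_C|+|P_D|)/k+g)$, and~\eqref{eq:class} gives the stated bound.
\end{proof}

\section{The Full Algorithm}\label{sec:full}
It remains to rename the characters and choose $k$. For the renaming we use the static dictionary of Hagerup, Miltersen, and Pagh~\cite{HMP2001}: any $s$ one-word keys with associated values can be stored, deterministically in $O(s\lg s)$ time and $O(s)$ space, so that a lookup takes $O(1)$ worst-case time.\footnote{This dictionary uses multiplication and a constant number of precomputed constants that depend only on $w$. The proof in~\cite{BG2026} also relies on a static dictionary with these time and space bounds.}

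\maintheorem*

\begin{proof}
If $t\geq nm$, Thompson's algorithm is within the bounds. So assume $t<nm$, and let $L=\lg(t/m)$. Then $L\leq\lg n\leq w$.

\emph{Alphabet.} Sort the characters that occur in the shorter of $R$ and $Q$, and store the distinct ones in a dictionary with their ranks $1,2,\ldots$ as values. Whenever we read a character of $R$ or $Q$, we replace it by its rank, or by $0$ if it is not in the dictionary. This preserves the outcome of every equality test between a character of $R$ and a character of $Q$, and the alphabet becomes $\{0,\ldots,m\}$. The construction takes $O(m)$ space and $O(m\lg n)=O(nm/\lg^2n)=O(nm/L^2)$ time.

\emph{Preprocessing.} Let $c\geq1$ be a constant such that the preprocessing in Lemma~\ref{lem:step} takes $O(m2^{ck})$ time and space, and set $k=\ceil{L/c}$. Then $1\leq k\leq w$, and
\[
 m2^{ck}\leq m2^{L+c}=2^c(2m+t)=O(t).
\]

\emph{Matching.} Compute $A_1$ from $\delta(\{\theta\},\epsilon)$ in $O(m)$ time, and apply Lemma~\ref{lem:step} until we reach the last checkpoint $i$. There are at most $n$ steps, and every checkpoint takes part in at most two of them. By Lemma~\ref{lem:checkpoints}, their total time is
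\[
 O\left(n+k+\frac{nm}{k^2}+\frac{m+nm/k}{k}\right)=O\left(\frac{nm}{L^2}+m+n\right).
\]
The remaining suffix $Q[i+1..n]$ is heavy and therefore shorter than $k$. Run Thompson's algorithm on it from the states $\{\phi_p\mid p\in A_i\}$, in $O(mk)=O(t)$ time. By~\eqref{eq:split} this gives $\delta(\{\theta\},Q)$, and we accept if and only if this set contains $\phi$. Matching uses $O(m)$ words besides the tables. Since $m\leq t$, the theorem follows.
\end{proof}

\begin{thebibliography}{HMP01}

\bibitem[AB18]{AB2018}
A.~Abboud and K.~Bringmann.
Tighter connections between Formula-SAT and shaving logs.
In \emph{Proc. 45th ICALP}, 2018.

\bibitem[BFC08]{BFC2008}
P.~Bille and M.~Farach-Colton.
Fast and compact regular expression matching.
\emph{Theoret. Comput. Sci.}, 409(3):486--496, 2008.

\bibitem[BG24]{BG2024}
P.~Bille and I.~L. G{\o}rtz.
Sparse regular expression matching.
In \emph{Proc. 35th SODA}, 2024. arXiv:1907.04752.

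\bibitem[BG26]{BG2026}
P.~Bille and I.~L. G{\o}rtz.
Faster regular expression matching via two-dimensional tabulation.
arXiv:2611.04852, 2026.

\bibitem[BI16]{BI2016}
A.~Backurs and P.~Indyk.
Which regular expression patterns are hard to match?
In \emph{Proc. 57th FOCS}, 2016.

\bibitem[Bil06]{Bille2006}
P.~Bille.
New algorithms for regular expression matching.
In \emph{Proc. 33rd ICALP}, 2006.

\bibitem[BT09]{BT2009}
P.~Bille and M.~Thorup.
Faster regular expression matching.
In \emph{Proc. 36th ICALP}, 2009.

\bibitem[CIP16]{CIP2016}
K.~Chatterjee, R.~Ibsen-Jensen, and A.~Pavlogiannis.
Optimal reachability and a space-time tradeoff for distance queries in constant-treewidth graphs.
In \emph{Proc. 24th ESA}, 2016.

\bibitem[Glu61]{Glushkov1961}
V.~M. Glushkov.
The abstract theory of automata.
\emph{Russian Math. Surveys}, 16(5):1--53, 1961.

\bibitem[Gra13]{Grabowski2013}
S.~Grabowski.
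New tabulation and sparse dynamic programming based techniques for sequence similarity problems.
arXiv:1312.2217, 2013.

\bibitem[HMP01]{HMP2001}
T.~Hagerup, P.~B. Miltersen, and R.~Pagh.
Deterministic dictionaries.
\emph{J. Algorithms}, 41(1):69--85, 2001.

\bibitem[Kle56]{Kleene1956}
S.~C. Kleene.
Representation of events in nerve nets and finite automata.
In \emph{Automata Studies}, pages 3--41. Princeton University Press, 1956.

\bibitem[MY60]{MY1960}
R.~McNaughton and H.~Yamada.
Regular expressions and state graphs for automata.
\emph{IRE Trans. Electronic Computers}, 9(1):39--47, 1960.

\bibitem[Mye92]{Myers1992}
G.~Myers.
A Four Russians algorithm for regular expression pattern matching.
\emph{J. ACM}, 39(2), 1992.

\bibitem[Tho68]{Thompson1968}
K.~Thompson.
Regular expression search algorithm.
\emph{Commun. ACM}, 11(6):419--422, 1968.

\bibitem[Tun67]{Tunstall1967}
B.~P. Tunstall.
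\emph{Synthesis of Noiseless Compression Codes}.
PhD thesis, Georgia Institute of Technology, 1967.

\end{thebibliography}

\end{document}
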